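\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\sB}{\mathscr B}
\newcommand{\sH}{\mathscr H}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dyad}{\mathrm{dyad}}
\newcommand{\A}{A^s_{p,q}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}

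\begin{document}

\title[Optimal oversampling of the Haar system]{Optimal oversampling of the Haar system in Besov and Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enlarge the Haar system on $\R^d$ by shifted Haar functions, but only at the levels in a set $\La$. For all $s\in\R$, $0<p,q\le\infty$ and all $\La$ we decide whether the resulting system characterizes $B^s_{p,q}$ and $F^s_{p,q}$. In the range where some $\La$ works, there are three cases: no oversampling is needed, or $\La$ has to be infinite, or $\La$ has to have bounded gaps. We also find the exact range in which the ordinary Haar coefficients give an equivalent quasi-norm. For $F^s_{p,q}$ the exceptional values are $s=1/p$, $s=1/q$ and $1/q<s<1/p$, while the equivalence holds for $1/p<s<1/q$, $s<1$. This sharpens the Haar frame theorems of Garrig\'os, Seeger and Ullrich and answers their questions on Triebel-Lizorkin spaces, on the line $s=1/p$ and on higher dimensions.
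\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Garrig\'os, Seeger and Ullrich \cite{GSU23} proved that the Haar system on $\R$, doubly oversampled at every level, characterizes Besov and Triebel-Lizorkin spaces up to smoothness $s<1$. In this paper we determine, in every dimension, at which levels the oversampling is really needed.

Let $\cD_j$ be the family of cubes $Q=2^{-j}(\mu+[0,1)^d)$, $\mu\in\Z^d$, and let $\cD=\bigcup_{j\ge0}\cD_j$. We call $j$ the level of $Q$ and write $x_Q=2^{-j}\mu$, $\ell(Q)=2^{-j}$. For a function $g$ we set $g_Q(x)=g((x-x_Q)/\ell(Q))$. With $h^0=\one_{[0,1)}$ and $h^1=\one_{[0,1/2)}-\one_{[1/2,1)}$ let
\[
h^\ep(x)=\prod_{i=1}^dh^{\ep_i}(x_i),\qquad h^{\ep,\tau}(x)=h^\ep(x-\tau),\qquad \ep\in\{0,1\}^d,\ \tau\in[0,1)^d.
\]
The Haar system $\sH$ consists of the $\one_Q$, $Q\in\cD_0$, and the $h^\ep_Q$, $Q\in\cD$, $\ep\ne0$.

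For a sequence $\alpha=(\alpha_Q)_{Q\in\cD}$ put $\alpha_j=\sum_{Q\in\cD_j}|\alpha_Q|\one_Q$. The sequence spaces of \cite{FJ90} are given by
\begin{gather*}
\|\alpha\|_{b^s_{p,q}}=\Big(\sum_j2^{jsq}\|\alpha_j\|_p^q\Big)^{1/q},\qquad
\|\alpha\|_{f^s_{p,q}}=\Big\|\Big(\sum_j2^{jsq}\alpha_j^q\Big)^{1/q}\Big\|_p\quad(p<\infty),\\
\|\alpha\|_{f^s_{\infty,q}}=\sup_{P\in\cD}\Big(\frac1{|P|}\sum_{Q\subset P}|Q|\,\ell(Q)^{-sq}|\alpha_Q|^q\Big)^{1/q},
\end{gather*}
with the usual changes for $q=\infty$, so that $f^s_{\infty,\infty}=b^s_{\infty,\infty}$. Throughout, $\A$ is one of the spaces $B^s_{p,q}(\R^d)$, $F^s_{p,q}(\R^d)$, with $s\in\R$ and $0<p,q\le\infty$, and $a^s_{p,q}$ is the corresponding sequence space. To treat both scales at once we put
\[
r=\begin{cases}p&\text{if }A=B,\\ q&\text{if }A=F,\end{cases}
\qquad\qquad
\vartheta(t)=\max\Big\{\frac1t-1,\ \frac dt-d\Big\}.
\]
The relevant range of parameters will be
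\begin{equation}\label{range}
\max\{\vartheta(p),\vartheta(r)\}<s<1.
\end{equation}
For $p,q<\infty$, Triebel \cite[Theorem 2.21]{Tr10} showed that $\sH$ is an unconditional basis of $\A$ if \eqref{range} holds and $s<\min\{1/p,1/r\}$. For the $F$-spaces these conditions are also necessary; see \cite{SU17} and \cite[Theorem 1.1]{GSU21}.

\subsection{\it Partially oversampled Haar systems}
Fix any shift $\tau\in(0,1)^d$. For $\La\subset\N_0$ let
\[
\sH^\La=\sH\cup\big\{h^{\ep,\tau}_Q:\ \ep\ne0,\ Q\in\cD_j,\ j\in\La\big\}.
\]
As a reference space we take $\sB=B^0_{1,1}(\R^d)+B^{-1}_{\infty,1}(\R^d)$. For $d=1$ this is the space $B^{-1}_{\infty,1}$ used in \cite{GSU23}. It contains $\A$ under \eqref{range}, and its elements can be paired with indicator functions of boxes (see \S\ref{S_pair}). For $f\in\sB$ let
\[
\av_Qf=\frac{\inn f{\one_Q}}{|Q|},\qquad
\fc^\tau_Q(f)=\max_{\ep\ne0}\frac{|\inn f{h^{\ep,\tau}_Q}|}{|Q|},\qquad
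\fc_Q(f)=\fc^0_Q(f).
\]
Writing $\one_\La\alpha$ for the restriction of $\alpha$ to the levels in $\La$, we define
\begin{align*}
\|f\|_\dyad&=\|(\av_Qf)_{Q\in\cD_0}\|_{\ell_p}+\|\fc(f)\|_{a^s_{p,q}},\\
\|f\|_\La&=\|f\|_\dyad+\|\one_\La\fc^\tau(f)\|_{a^s_{p,q}}.
\end{align*}
We say that $\sH^\La$ \emph{characterizes} $\A$ if $\A=\{f\in\sB:\|f\|_\La<\infty\}$ and $\|\cdot\|_\La$ is an equivalent quasi-norm on $\A$.

Every choice of parameters belongs to exactly one of the following cases; see Figure \ref{fig}.
\begin{itemize}
\item \emph{Subcritical:} $s<\min\{1/p,1/r\}$.
\item \emph{Critical:} $s=1/p$, or $s=1/r$, or $1/r<s<1/p$.
\item \emph{Supercritical:} $s>1/p$ and $s\ne1/r$.
\end{itemize}
The set $\La$ has \emph{bounded gaps} if $\sup_{n\in\N_0}\dist(n,\La)<\infty$.

\begin{theorem}\label{T_frame}
Let $d\ge1$, $s\in\R$, $0<p,q\le\infty$ and $\La\subset\N_0$. Then $\sH^\La$ characterizes $\A$ if and only if \eqref{range} holds together with one of the following conditions.

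(i) The parameters are subcritical.

(ii) The parameters are supercritical and $\La$ is infinite.

(iii) The parameters are critical and $\La$ has bounded gaps.
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.8]
\fill[green!30] (0,-.5)--(.5,-.5)--(1.5,.5)--(.5,.5)--(0,0)--cycle;
\fill[blue!20] (0,0)--(1,1)--(0,1)--cycle;
\fill[red!35] (.5,.5)--(1.5,.5)--(2,1)--(1,1)--cycle;
\draw[very thick,red] (0,0)--(1,1) (0,.5)--(1.5,.5);
\draw[dashed] (0,-.5)--(.5,-.5)--(2,1)--(0,1);
\draw[->] (0,0)--(2.1,0) node[right]{$\frac1p$};
\draw[->] (0,-1.05)--(0,1.15) node[above]{$s$};
\node[left] at (0,1){$1$}; \node[left] at (0,.5){$\frac1q$};
\node[left] at (0,-.5){$\frac1q-1$};
\draw (1,.03)--(1,-.03) node[below]{$1$};
\node at (1.4,-.7){\footnotesize $F^s_{p,q}$};
\begin{scope}[xshift=3.1cm]
\fill[green!30] (0,-1)--(2,1)--(1,1)--(0,0)--cycle;
\fill[blue!20] (0,0)--(1,1)--(0,1)--cycle;
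\draw[very thick,red] (0,0)--(1,1);
\draw[dashed] (0,-1)--(2,1)--(0,1);
\draw[->] (0,0)--(2.1,0) node[right]{$\frac1p$};
\draw[->] (0,-1.05)--(0,1.15) node[above]{$s$};
\node[left] at (0,1){$1$}; \node[left] at (0,-1){$-1$};
\draw (1,.03)--(1,-.03) node[below]{$1$};
\node at (1.4,-.7){\footnotesize $B^s_{p,q}$};
\end{scope}
\end{tikzpicture}
\caption{The range \eqref{range} for $d=1$, $q=2$. Green: any $\La$. Blue: $\La$ infinite. Red: $\La$ with bounded gaps.}\label{fig}
\end{figure}

Theorems 1.2 and 1.3 of \cite{GSU23} are the sufficiency part for $d=1$, $\La=\N_0$, $\tau=1/2$ (with $p<\infty$ if $A=F$). A frame with shift $1/3$ was used for H\"older spaces on $\R$ by Jaffard and Krim \cite{JK21}. A.~Haar \cite{Ha25} extended the theorems of \cite{GSU23} to Battle-Lemari\'e systems on $\R$. All these works oversample at every level. By Theorem \ref{T_frame}, an arbitrarily sparse sequence of levels suffices unless the parameters are critical.

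\subsection{\it Dyadic quasi-norms}
We now use $\sH$ alone. For $Q\in\cD$, $1\le i\le d$ and $m\ge0$ consider the slab
\[
\Sigma^i_m(Q)=\{x\in Q:\ x_i-(x_Q)_i<2^{-m}\ell(Q)\}.
\]
We say that $f\in\sB$ has \emph{no dyadic jumps} if, for all $Q$ and $i$, the difference of the means of $f$ over $\Sigma^i_m(Q)$ and over the adjacent slab $\Sigma^i_m(Q)-2^{-m}\ell(Q)e_i$ tends to $0$ as $m\to\infty$. Continuous functions have this property.

\begin{theorem}\label{T_dyad}
Let $d\ge1$, $s\in\R$ and $0<p,q\le\infty$.

(i) The inequality $\|f\|_\dyad\lc\|f\|_{\A}$ holds for all $f\in C_c^\infty$ if and only if \eqref{range} holds. It is then valid for all $f\in\A$.

(ii) Assume \eqref{range}. The inequality $\|f\|_{\A}\lc\|f\|_\dyad$ holds for all $f\in C_c^\infty$ if and only if the parameters are not critical. It is then valid for all $f\in\A$.

(iii) If \eqref{range} holds and the parameters are supercritical, then
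\[
\A=\{f\in\sB:\ \|f\|_\dyad<\infty\text{ and $f$ has no dyadic jumps}\}.
\]
\end{theorem}

\begin{corollary}
Let $1<p<\infty$. The Haar coefficients define an equivalent norm $\|\cdot\|_\dyad$ on the Sobolev space $H^s_p=F^s_{p,2}(\R^d)$ if and only if
\[
\max\{\tfrac1p-1,-\tfrac12\}<s<1,\qquad s\notin\{\tfrac1p,\tfrac12\},\qquad\text{and}\qquad s\notin(\tfrac12,\tfrac1p),
\]
where the last interval is empty for $p\ge2$.
\end{corollary}

\begin{Remarks}
(a) For Besov spaces on $\R$ and $1/p<s<1$ the norm equivalence is \cite[Theorem 1.6]{GSU23}. Its optimal analogue for $F$-spaces was asked for in \cite[\S1.7.2]{GSU23}. The answer is not symmetric in $p$ and $q$: within \eqref{range}, the equivalence holds for $1/p<s<1/q$ and fails for $1/q<s<1/p$. Part (iii) also describes the subspace without assuming $f\in\A$ in advance.

(b) Failure at $s=1/p$ was known for $B^{1/p}_{p,\infty}(\R)$, by means of discontinuous functions \cite[Theorem 1.10]{GSU23}. Part (ii) shows that it occurs for smooth functions and for every $q$. This gives a negative answer to both questions in \cite[\S1.7.1]{GSU23}.

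(c) The subcritical case is essentially Triebel's theorem. The failure for $1/q\le s<1/p$ and the necessity of \eqref{range} are closely related to the examples in \cite{SU17,GSU21,GSU23}. We give direct proofs that cover all parameters.\footnote{In \cite[Corollary 1.2]{SU17} the dyadic space is introduced as a completion of $\mathcal S$. For $s>1/p$ that corollary has to be read with the space of all distributions of finite dyadic norm, as the case $p=q$ of \cite[Theorem 1.6]{GSU23} already shows.}
\end{Remarks}

\subsection{\it The limiting case $s=1$}
Sparse oversampling is also enough in the endpoint result \cite[Theorem 1.4]{GSU23}, which is the case $d=1$, $\La=\N_0$, $\tau=1/2$ of the next theorem.

\begin{theorem}\label{T_W}
Let $1\le p\le\infty$, let $\La$ be infinite, and form $\|\cdot\|_\La$ with the sequence space $b^1_{p,\infty}$. For all $f\in\sB$ we have $\|f\|_\La\approx\|f\|_{W^1_p}$ if $p>1$, and $\|f\|_\La\approx\|f\|_1+\|\nabla f\|_{\mathcal M}$ if $p=1$. Here $\|\cdot\|_{\mathcal M}$ is the total variation.
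\end{theorem}

\subsection{\it Further directions}
We do not treat spline wavelets of higher order. The results of \cite{Ha25} suggest a similar trichotomy for splines of degree $n$, with $s-n$ in the role of $s$. We also do not determine how the constants in Theorem \ref{T_frame}(iii) grow with the length of the gaps.

\subsection{\it Structure of the paper}
Section \ref{S_pre} contains preliminaries. In \S\ref{S_jumps} we characterize $\A$ by the Haar coefficients together with the jumps $\delta$ of the dyadic averages across faces. The Haar coefficients control $\delta-S\delta$, where $S$ is a shift operator, so the problem is to invert $I-S$. This is done in \S\ref{S_suff}; the main step is a Rosenthal-type inequality for the powers of $S$. Theorem \ref{T_W} is proved in \S\ref{S_W}. In \S\ref{S_crit} we obtain the critical counterexamples from approximate eigenvectors of $S$. In \S\ref{S_range} we show that \eqref{range} is necessary, which completes the proofs of Theorems \ref{T_frame} and \ref{T_dyad}.

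\section{Preliminaries on sequence spaces and wavelet bases}\label{S_pre}

Implicit constants may depend on $d,s,p,q,\tau$ and on fixed auxiliary functions. We write $\|\alpha\|$ for $\|\alpha\|_{a^s_{p,q}}$. The letter $\kappa$ denotes a large constant, and $\kappa Q$ is the concentric dilate of $Q$.

\subsection{\it Sequence spaces}
The quasi-norm $\|\cdot\|$ is monotone, and its power with exponent $\min\{1,p,q\}$ is countably subadditive. Hence series with geometrically decreasing quasi-norms can be summed. Moreover
\begin{equation}\label{elem}
2^{js}\|\alpha_j\|_p\le\|\alpha\|,\qquad\qquad \|\alpha\|_{b^s_{p,p}}\le\|\alpha\|_{f^s_{p,q}}\quad\text{if }q\le p,
\end{equation}
with equality in the first relation if $\alpha$ is supported in $\cD_j$.

For $m\ge0$, $0<t<\infty$ and $Q\in\cD_j$ let
\[
(U_{m,t}\alpha)_Q=\Big(2^{-md}\sum_{\substack{R\in\cD_{j+m}\\R\subset\kappa Q}}|\alpha_R|^t\Big)^{1/t},\qquad
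(V_m\alpha)_Q=\sum_{\substack{R\in\cD_{j-m}\\Q\subset\kappa R}}|\alpha_R|,
\]
where the second sum is $0$ if $m>j$. By H\"older's inequality if $t\ge1$, and by $\ell_t\subset\ell_1$ if $t<1$,
\begin{equation}\label{U1}
U_{m,1}\alpha\lc2^{md(1/t-1)_+}U_{m,t}\alpha.
\end{equation}

\begin{lemma}\label{L_UV}
Let $s\in\R$ and $0<t<\min\{p,r\}$. Then
\[
\|U_{m,t}\alpha\|\lc2^{-ms}\|\alpha\|,\qquad\|V_m\alpha\|\lc(1+m)^{1/q}2^{ms}\|\alpha\|.
\]
\end{lemma}

\begin{proof}
With the Hardy-Littlewood maximal operator $M$ we have the pointwise bounds $(U_{m,t}\alpha)_j\lc(M\alpha_{j+m}^t)^{1/t}$ and $(V_m\alpha)_j\lc(M\alpha_{j-m}^t)^{1/t}$. The maximal theorem and the Fefferman-Stein inequality settle all cases except $f^s_{\infty,q}$ with $q<\infty$.

In that case $t<q$, so $|Q|(U_{m,t}\alpha)_Q^q\lc\sum|R||\alpha_R|^q$, summed over $R\in\cD_{j+m}$ with $R\subset\kappa Q$. Sum over $Q\subset P\in\cD_l$. Each $R$ occurs $O(1)$ times and lies in one of $O(1)$ cubes of $\cD_l$, which gives the first estimate. The same argument applies to $V_m$ at the levels $j\ge l+m$. Each of the remaining $m$ levels contributes $O(|P|2^{msq}\|\alpha\|^q)$ by \eqref{elem}.
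\end{proof}

We call a matrix $(w_{QR})$ \emph{admissible} if the following holds for $Q\in\cD_j$, $R\in\cD_k$.
\begin{itemize}
\item If $k\le j$, then $|w_{QR}|\lc2^{k-j}$, and $w_{QR}=0$ unless $Q\subset\kappa R$.
\item If $k>j$, then $|w_{QR}|\lc2^{(j-k)d}$, and $w_{QR}=0$ unless $R\in\cN_k(Q)$. Here $\cN_k(Q)$ is a family of $O(2^{(k-j)(d-1)})$ cubes of $\cD_k$ contained in $\kappa Q$.
\end{itemize}
In the applications $\cN_k(Q)$ consists of the cubes near the discontinuities of a step function. The next lemma is an almost diagonal estimate in the spirit of \cite{FJ90}; compare \cite[Proposition 4.1]{GSU23}.

\begin{lemma}\label{L_adm}
Under \eqref{range}, admissible matrices are bounded on $a^s_{p,q}$.
\end{lemma}

\begin{proof}
Choose $t<\min\{p,r\}$ with $\vartheta(t)<s$. For $k=j+m>j$,
\[
2^{-md}\sum_{R\in\cN_k(Q)}|\alpha_R|\lc2^{-md}\,2^{m(d-1)(1-1/t)_+}\,2^{md/t}(U_{m,t}\alpha)_Q=2^{m\vartheta(t)}(U_{m,t}\alpha)_Q.
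\]
Therefore $\sum_R|w_{QR}\alpha_R|\lc\sum_m2^{-m}(V_m\alpha)_Q+\sum_m2^{m\vartheta(t)}(U_{m,t}\alpha)_Q$. Apply Lemma \ref{L_UV} and $\vartheta(t)<s<1$.
\end{proof}

For the counterexamples we repeat a configuration at many scales, a device also used in \cite{SU17}. Let $\alpha$ be supported on cubes in $[0,1)^d$ of level less than $n$. For $L\ge1$ define $\alpha^{[L]}$ by
\[
\alpha^{[L]}_{x_P+\ell(P)Q}=\ell(P)^s\alpha_Q,\qquad P\in\cD_{ln},\ P\subset[0,1)^d,\ 0\le l<L,
\]
for all $Q\subset[0,1)^d$ of level less than $n$. All other entries are $0$.

\begin{lemma}\label{L_rep}
For all $s,p,q$ we have $\lim_{L\to\infty}L^{-1/q}\|\alpha^{[L]}\|_{f^s_{p,q}}=\|\alpha\|_{b^s_{q,q}}$.
\end{lemma}

\begin{proof}
Let $q<\infty$ and $G=\sum_j2^{jsq}\alpha_j^q$, so that $\int G=\|\alpha\|_{b^s_{q,q}}^q$. The corresponding function for $\alpha^{[L]}$ is $\sum_{l<L}G(2^{ln}x\bmod1)$, $x\in[0,1)^d$. The summands are bounded, independent and identically distributed. If $p<\infty$, use the law of large numbers and bounded convergence. If $p=\infty$, the definition gives directly $L\int G\le\|\alpha^{[L]}\|^q\le L\int G+\|G\|_\infty$. If $q=\infty$, let $G=\max_j2^{js}\alpha_j$. By independence $\max_{l<L}G(2^{ln}x\bmod1)$ increases to $\|G\|_\infty$ almost everywhere.
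\end{proof}

\subsection{\it Wavelets}
Let $\psi^\ep$, $\ep\in\{0,1\}^d$, be real tensor product Daubechies wavelets of class $C^u$, with $\psi^0$ the scaling function. They have compact support, and for $\ep\ne0$ their moments vanish up to order $u$. We use the orthogonal system of all $\psi^\ep_Q$ with $\ep\ne0$ or $Q\in\cD_0$. The following theorem holds if $u$ is large in terms of $d,s,p,q$; see \cite[Theorem 1.20]{Tr08}, and \cite[\S1.2.1]{Tr20} for a version that includes $F^s_{\infty,q}$.

\smallskip\noindent
(W) \emph{A distribution $f$ belongs to $\A$ if and only if $f=\sum\lambda^\ep_Q\psi^\ep_Q$, with unconditional convergence in $\mathcal S'$, where $\lambda=(\max_\ep|\lambda_Q^\ep|)_Q\in a^s_{p,q}$. In this case $\lambda^\ep_Q=|Q|^{-1}\inn f{\psi^\ep_Q}$ and $\|f\|_{\A}\approx\|\lambda\|$.}
\smallskip

We take $u$ so large that (W) applies to $\A$ and to the two summands of $\sB$. If $\eta\in C_c^\infty$ has vanishing moments up to order $u$ and $\alpha$ is finitely supported, we also have the standard atomic estimate
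\begin{equation}\label{atom}
\Big\|\sum_Q\alpha_Q\eta_Q\Big\|_{\A}\lc\|\alpha\|.
\end{equation}
Indeed, by Taylor's formula the wavelet coefficients of this sum are bounded by $C\sum_m2^{-mu}(V_m\alpha+U_{m,1}\alpha)$. For large $u$, \eqref{atom} follows from \eqref{U1}, Lemma \ref{L_UV} and (W).

\subsection{\it The reference space}\label{S_pair}
Assume \eqref{range}, let $f\in\A$, and let $t=\max\{1,p\}$. Since $s>\vartheta(p)$, and $\|\lambda_k\|_1\le2^{kd(1/p-1)}\|\lambda_k\|_p$ if $p<1$, the numbers $\varepsilon_k=2^{k(1/t-1)}\|\lambda_k\|_t$ are summable. Split the wavelet coefficients of level $k$ at the height $2^k\varepsilon_k$. The small ones define an element of $B^{-1}_{\infty,1}$. The large ones have $L_1$-norm at most $\varepsilon_k$ and define an element of $B^0_{1,1}$. Hence $\A\subset\sB$.

Let $\mathcal G$ be the space of compactly supported functions $g$ with
\[
\|g\|_{\mathcal G}=\|g\|_\infty+\|g\|_1+\sup_{y\ne0}|y|^{-1}\|g(\cdot+y)-g\|_1<\infty.
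\]
It contains $C^1_c$ and the indicator functions of boxes.

\begin{lemma}\label{L_pair}
For $f=\sum\lambda^\ep_R\psi^\ep_R\in\sB$ and $g\in\mathcal G$, the series $\inn fg:=\sum\lambda^\ep_R\int\psi^\ep_Rg$ converges absolutely. If $(g_n)$ is bounded in $\mathcal G$ and $g_n\to g$ in $L_1$, then $\inn f{g_n}\to\inn fg$.
\end{lemma}

\begin{proof}
For $R\in\cD_k$ we have $|\int\psi^\ep_Rg|\lc|R|\|g\|_\infty$. If $\ep\ne0$ we may subtract $\av_Rg$ from $g$, which gives $|\int\psi^\ep_Rg|\lc|R|^{-1}\int_{\kappa R}\int_R|g(x)-g(y)|\,dy\,dx$. Thus $\sum_{R\in\cD_k}|\int\psi^\ep_Rg|\lc2^{-k}\|g\|_{\mathcal G}$, and this is also true for $\ep=0$, $k=0$. The terms of level $k$ therefore contribute at most $C\min\{\|\lambda_k\|_1,2^{-k}\|\lambda_k\|_\infty\}\|g\|_{\mathcal G}$. This is summable in $k$ for $f$ in either summand of $\sB$. The terms of level $k$ also contribute at most $C\|\lambda_k\|_\infty\|g\|_1$, so the second assertion follows by dominated convergence.
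\end{proof}

In particular $\inn fg$ is the limit of the distributional pairings of $f$ with mollifications of $g$. It does not depend on the wavelets, and it equals $\int fg$ if $f$ is locally integrable.

Let $\E_kg=\sum_{Q\in\cD_k}(\av_Qg)\one_Q$. For $g\in\mathcal G$ we have $\E_kg\to g$ in $L_1$. This sequence is bounded in $\mathcal G$, because for $|y|\le2^{-k}$
\[
\|\E_kg(\cdot+ye_i)-\E_kg\|_1=2^k|y|\,\|\E_k[g(\cdot+2^{-k}e_i)-g]\|_1\le|y|\,\|g\|_{\mathcal G}.
\]
Hence $\inn f{\E_kg}\to\inn fg$. Expanding $(\E_{k+1}-\E_k)g$ in Haar functions, we get
\begin{equation}\label{expand}
|\inn fg-\inn f{\E_jg}|\lc\sum_{k\ge j}\sum_{R\in\cD_k}|R|\,\fc_R(f)\,\fc_R(g),\qquad f\in\sB,\ g\in\mathcal G.
\end{equation}

\section{A characterization by jumps}\label{S_jumps}

For $f\in\sB$ and $1\le i\le d$ define the sequence $\delta^i=\delta^i(f)$ by
\[
\delta^i_Q=\av_Qf-\av_{Q-\ell(Q)e_i}f,\qquad Q\in\cD.
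\]

\begin{proposition}\label{P_upper}
Assume \eqref{range}. For $f\in\A$ and every $\La$,
\[
\|f\|_\La+\sum_i\|\delta^i(f)\|\lc\|f\|_{\A}.
\]
\end{proposition}

\begin{proof}
Let $g$ be $h^\ep$ or $h^{\ep,\tau}$ with $\ep\ne0$, or $\one_{[0,1)^d}-\one_{[0,1)^d-e_i}$. We claim that $w_{QR}=|Q|^{-1}\max_\ep|\int\psi^\ep_Rg_Q|$ is admissible. Let $Q\in\cD_j$, $R\in\cD_k$. For $k\le j$ use $\int g=0$ and $|\nabla\psi^\ep_R|\lc2^k$. For $k>j$ we have $w_{QR}\lc|R|/|Q|$. In this case $\psi^\ep_R$ has mean zero, so $w_{QR}=0$ unless $\kappa R$ meets the set of discontinuities of $g_Q$. There are $O(2^{(k-j)(d-1)})$ such $R$. The same reasoning applies to $g=\one_{[0,1)^d}$ if only the rows $Q\in\cD_0$ are kept. Now apply Lemma \ref{L_adm} and (W).
\end{proof}

\begin{proposition}\label{P_lower}
Assume \eqref{range}. For all $f\in\sB$,
\[
\|f\|_{\A}\lc\|f\|_\dyad+\sum_i\|\delta^i(f)\|.
\]
\end{proposition}

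\begin{proof}
Apply \eqref{expand} to $g=\psi^\ep_Q$, $Q\in\cD_j$. For $R\in\cD_{j+m}$ we have $\fc_R(g)\lc2^{-m}$, and $\fc_R(g)=0$ unless $R\subset\kappa Q$. Next,
\[
\inn f{\E_jg}=\sum_{R\in\cD_j}\av_Rf\int_Rg .
\]
If $\ep\ne0$, we may replace $\av_Rf$ by $\av_Rf-\av_Qf$. This difference is a sum of $O(1)$ jumps $\pm\delta^i_{R'}$ with $R'\in\cD_j$ near $Q$. Let $\alpha$ be the sequence $(\av_Qf)_{Q\in\cD_0}$, extended by zero. We obtain
\[
\lambda\lc V_0\alpha+\sum_iV_0\delta^i+\sum_{m\ge0}2^{-m}U_{m,1}\fc(f).
\]
Choose $t<\min\{p,r\}$ with $\vartheta(t)<s$. Then $d(1/t-1)_+-1\le\vartheta(t)<s$, and the claim follows from \eqref{U1}, Lemma \ref{L_UV} and (W).
\end{proof}

The shifted Haar functions of level $j$ give access to the jumps of level $j$.

\begin{proposition}\label{P_shift}
For $f\in\sB$ and $Q\in\cD_j$,
\begin{equation}\label{shift}
|\delta^i_{Q+\ell(Q)e_i}|\lc\fc^\tau_Q(f)+\sum_{m\ge0}2^{-md}\sum_{R\in\cN_{j+m}(Q)}\fc_R(f).
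\end{equation}
Here $\cN_k(Q)$ is the set of $R\in\cD_k$ that meet the discontinuities of some $h^{\ep,\tau}_Q$. If \eqref{range} holds, then $\|\one_\La\delta^i\|\lc\|f\|_\La$.
\end{proposition}

\begin{proof}
For $\sigma\in\{0,1\}^d$ let $y_\sigma=\av_{Q+\ell(Q)\sigma}f$. For $\ep\in\{0,1\}^d$ let $z_\ep=|Q|^{-1}\inn f{\E_jh^{\ep,\tau}_Q}$. Integrating $h^{\ep,\tau}$ over the cubes $\sigma+[0,1)^d$ gives $z=(M_1\otimes\dots\otimes M_d)y$, where
\[
M_i=\begin{pmatrix}1-\tau_i&\tau_i\\b_i&-b_i\end{pmatrix},\qquad b_i=\min\{\tau_i,1-\tau_i\}>0.
\]
The tensor product is invertible, and its $2^d-1$ rows with $\ep\ne0$ annihilate constant vectors. These rows therefore span all functionals that annihilate constant vectors. In particular $|y_{e_i}-y_0|\lc\max_{\ep\ne0}|z_\ep|$.

Now \eqref{shift} follows from \eqref{expand}, since $\fc_R(h^{\ep,\tau}_Q)$ is at most $1$ and vanishes for $R\in\cD_k\setminus\cN_k(Q)$. The double sum in \eqref{shift} is given by an admissible matrix, and the translation of the index by $\ell(Q)e_i$ is dominated by $V_0$. This proves the last assertion.
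\end{proof}

\section{Recovering the jumps: Sufficiency in Theorems \ref{T_frame} and \ref{T_dyad}}\label{S_suff}

We fix $i$ and write $\delta=\delta^i$, $\Sigma_m=\Sigma^i_m$.

\subsection{\it The shift operator}
For $Q\in\cD_j$ and $R\in\cD_{j+m}$ with $R\subset\Sigma_m(Q)$ put $(S^m\alpha)_R=\alpha_Q$. All other entries of $S^m\alpha$ are $0$. Let $(T^m\alpha)_Q$ be the mean of the $2^{m(d-1)}$ numbers $\alpha_R$ with $R\in\cD_{j+m}$, $R\subset\Sigma_m(Q)$. These operators are the powers of $S=S^1$ and $T=T^1$, and $TS=I$. Note that $f$ has no dyadic jumps if and only if $(T^m\delta^i)_Q\to0$ for all $Q$ and $i$.

The next lemma plays the role of the refinement identity in \cite[\S7]{GSU23}.

\begin{lemma}\label{L_beta}
For all $s,p,q$ the sequence $\beta=\delta-S\delta$ satisfies $\|\beta\|\lc\|f\|_\dyad$.
\end{lemma}

\begin{proof}
Let $R$ be a child of $Q\in\cD$. Then $|\av_Rf-\av_Qf|\lc\fc_Q(f)$. Put $R'=R-\ell(R)e_i$ and $Q'=Q-\ell(Q)e_i$. If $R\not\subset\Sigma_1(Q)$, then $R'$ is also a child of $Q$, and $|\beta_R|=|\delta_R|\lc\fc_Q(f)$. If $R\subset\Sigma_1(Q)$, then $R'$ is a child of $Q'$, and
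\[
\beta_R=(\av_Rf-\av_Qf)-(\av_{R'}f-\av_{Q'}f).
\]
Hence $|\beta|\lc V_1\fc(f)$ on the levels $j\ge1$. On level $0$ we have $\beta=\delta$, which is controlled by the averages over the cubes of $\cD_0$.
\end{proof}

Iterating the relation $\delta=S\delta+\beta$ in both directions gives
\begin{equation}\label{iter}
\delta=S^m\delta+\sum_{k=0}^{m-1}S^k\beta,\qquad\qquad\delta=T^m\delta-\sum_{k=1}^mT^k\beta.
\end{equation}

\begin{lemma}\label{L_S}
Let $m\ge1$ and $s\in\R$.

(i) $\|S^m\alpha\|_{b^s_{p,q}}=2^{m(s-1/p)}\|\alpha\|_{b^s_{p,q}}$.

(ii) If $p\le q$, then $\|S^m\alpha\|_{f^s_{p,q}}\lc2^{m(s-1/q)}\|\alpha\|_{f^s_{p,q}}$.

(iii) If $q<p$, then
\[
\|S^m\alpha\|_{f^s_{p,q}}\lc m^{1/q}\big(2^{m(s-1/q)}\|\alpha\|_{f^s_{p,q}}+2^{m(s-1/p)}\|\alpha\|_{b^s_{p,p}}\big).
\]

(iv) If $1\le t<\min\{p,r\}$, then $\|T^m\alpha\|\lc2^{m(1/t-s)}\|\alpha\|$.
\end{lemma}

For $p<\infty$, parts (ii) and (iii) come from Burkholder's inequalities for sums of nonnegative random variables \cite[\S\S20--21]{Bu73}; the one behind (iii) is the martingale form of Rosenthal's inequality. We include the short proofs.

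\begin{proof}
Part (i) follows from $|\Sigma_m(Q)|=2^{-m}|Q|$. Part (iv) follows from Lemma \ref{L_UV}, since $|T^m\alpha|\le2^{m/t}U_{m,t}\alpha$ by Jensen's inequality. Part (ii) is clear for $q=\infty$. So let $q<\infty$, and put
\[
\gamma_Q=\ell(Q)^{-sq}|\alpha_Q|^q,\quad G=\sum_Q\gamma_Q\one_Q,\quad G_m=\sum_Q\gamma_Q\one_{\Sigma_m(Q)},\quad\varrho=p/q.
\]
For $p<\infty$ we have $\|\alpha\|^q=\|G\|_\varrho$ and $\|S^m\alpha\|^q=2^{msq}\|G_m\|_\varrho$.

\emph{Proof of (ii).} The case $\varrho=1$ is covered by (i). Let $\varrho<1$ and $y>0$. Let $\mathcal Q$ be the set of all $Q$ with $\sum_{P\supset Q}\gamma_P\le y$. Then $\sum_{Q\in\mathcal Q}\gamma_Q\one_Q\le\min\{G,y\}$. If $G(x)\le y$, then every dyadic cube containing $x$ belongs to $\mathcal Q$. By Chebyshev's inequality,
\[
|\{G_m>2^{-m}y\}|\le|\{G>y\}|+\frac{2^m}y\sum_{Q\in\mathcal Q}\gamma_Q|\Sigma_m(Q)|\le|\{G>y\}|+\frac1y\int\min\{G,y\}.
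\]
Integration against $y^{\varrho-1}dy$ gives $\|G_m\|_\varrho\lc2^{-m}\|G\|_\varrho$.

\emph{Proof of (iii) for $p<\infty$.} We may assume that $\alpha$ is finitely supported. Fix $0\le j_0<m$, let $j_n=j_0+nm$, and put
\[
X_n=\sum_{Q\in\cD_{j_n}}\gamma_Q\one_{\Sigma_m(Q)},\qquad Y_n=\sum_{0\le l\le n}X_l,\qquad Y=\sum_nX_n.
\]
Since $\varrho>1$,
\[
Y^\varrho\le\varrho\sum_nX_nY_n^{\varrho-1}\lc\sum_nX_nY_{n-1}^{\varrho-1}+\sum_nX_n^\varrho.
\]
The function $Y_{n-1}$ is constant on each cube of $\cD_{j_n}$. So in the integral of $X_nY_{n-1}^{\varrho-1}$ we may replace $\one_{\Sigma_m(Q)}$ by $2^{-m}\one_Q$. H\"older's inequality yields
\[
\|Y\|_\varrho^\varrho\lc2^{-m}\|G\|_\varrho\|Y\|_\varrho^{\varrho-1}+2^{-m}\sum_Q\gamma_Q^\varrho|Q|.
\]
The last sum equals $\|\alpha\|_{b^s_{p,p}}^p$. Hence $\|Y\|_\varrho\lc2^{-m}\|G\|_\varrho+2^{-m/\varrho}\|\alpha\|^q_{b^s_{p,p}}$. Summing over the $m$ values of $j_0$ proves the claim.

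\emph{Proof of (iii) for $p=\infty$.} Let $P\in\cD_l$ and consider the cubes $R\subset P$. Those of level at least $l+m$ receive their values from cubes $Q\subset P$. Each of the other $m$ levels can be estimated by the largest $\gamma_Q$. Thus
\[
\sum_{R\subset P}|R|\ell(R)^{-sq}|(S^m\alpha)_R|^q\le2^{m(sq-1)}\sum_{Q\subset P}\gamma_Q|Q|+m2^{msq}|P|\sup_Q\gamma_Q.\qedhere
\]
\end{proof}

\subsection{\it Estimates for the jumps}

\begin{proposition}\label{P_inv}
Assume \eqref{range} and let $f\in\sB$.

(i) If the parameters are subcritical, then $\|\delta\|\lc\|f\|_\dyad$.

(ii) If they are supercritical and $\liminf_m|(T^m\delta)_Q|=0$ for every $Q$, then $\|\delta\|\lc\|f\|_\dyad$.

(iii) If $\La$ has bounded gaps, then $\|\delta\|\le C_\La\|f\|_\La$.
\end{proposition}

\begin{proof}
We may assume that the right hand sides are finite.

(i) Since $S^m\delta$ vanishes on the levels below $m$, \eqref{iter} gives $\delta=\sum_{k\ge0}S^k\beta$. By Lemma \ref{L_S} and \eqref{elem} the operator norms of $S^k$ decay geometrically. Apply Lemma \ref{L_beta}.

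(ii) By \eqref{iter} and the hypothesis, $|\delta|\le\sum_{k\ge1}|T^k\beta|$. If $s>1/r$, choose $t$ with $1<1/s<t<\min\{p,r\}$. Then Lemma \ref{L_S}(iv) gives $\|\delta\|\lc\|\beta\|$.

There remains the case $A=F$, $1/p<s<1/q$. The argument just given applies to $b^s_{p,p}$, so by \eqref{elem}
\[
\|\delta\|_{b^s_{p,p}}\lc\|\beta\|_{b^s_{p,p}}\le\|\beta\|_{f^s_{p,q}}.
\]
Let $\delta^{(N)}$ be the restriction of $\delta$ to the levels $j\le N$. By the last estimate it has finite $f^s_{p,q}$-quasi-norm. The first identity in \eqref{iter} shows that $|\delta^{(N)}|\le|S^m\delta^{(N)}|+\sum_{k<m}|S^k\beta|$. By Lemma \ref{L_S}(iii),
\[
\|\delta^{(N)}\|_{f^s_{p,q}}\le Cm^{1/q}2^{m(s-1/q)}\|\delta^{(N)}\|_{f^s_{p,q}}+C_m\big(\|\delta\|_{b^s_{p,p}}+\|\beta\|_{f^s_{p,q}}\big),
\]
where $C$ does not depend on $m$ or $N$. As $s<1/q$, we can fix $m$ so that the first coefficient is at most $1/2$. We absorb the first term, let $N\to\infty$, and apply Lemma \ref{L_beta}.

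(iii) Choose $N$ such that any $N$ consecutive levels contain an element of $\La$. At a level $j\ge N$ use the first identity in \eqref{iter} with $m<N$ and $j-m\in\La$. At a level $j<N$ use it with $m=j+1$. This gives
\[
|\delta|\le\sum_{m<N}\big(|S^m(\one_\La\delta)|+|S^m\beta|\big).
\]
Since $S$ is bounded, the claim follows from Proposition \ref{P_shift} and Lemma \ref{L_beta}.
\end{proof}

\subsection{\it Proof of the positive assertions}\label{S_pos}
Assume \eqref{range}. Proposition \ref{P_upper} gives $\|f\|_\dyad\le\|f\|_\La\lc\|f\|_{\A}$. The converse estimates in cases (i) and (iii) of Theorem \ref{T_frame} follow from Propositions \ref{P_lower} and \ref{P_inv}. So does the subcritical case of Theorem \ref{T_dyad}(ii).

Let the parameters be supercritical, so that $p>1$. For $Q\in\cD_j$, H\"older's inequality on $\Sigma_m(Q)$ gives
\begin{equation}\label{nojump}
|(T^m\delta)_Q|\le(2^m/|Q|)^{1/p}\|\delta_{j+m}\|_p\le C_Q\,2^{m(1/p-s)}\,2^{(j+m)s}\|\delta_{j+m}\|_p.
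\end{equation}
If $f\in\A$, then $\|\delta\|<\infty$, and \eqref{nojump} shows that $f$ has no dyadic jumps. Conversely, if $f\in\sB$ has no dyadic jumps, then $\|f\|_{\A}\lc\|f\|_\dyad$ by Propositions \ref{P_inv}(ii) and \ref{P_lower}. This proves Theorem \ref{T_dyad}(iii) and the supercritical case of Theorem \ref{T_dyad}(ii).

Next let $\La$ be infinite and $\|f\|_\La<\infty$. By Proposition \ref{P_shift}, the right hand side of \eqref{nojump} tends to $0$ along the $m$ with $j+m\in\La$. Hence Proposition \ref{P_inv}(ii) applies, and $\|f\|_{\A}\lc\|f\|_\dyad$. This is the sufficiency in Theorem \ref{T_frame}(ii).

If $\La$ is finite, then $f=\one_{[0,1)^d}$ satisfies $\|f\|_\La<\infty$. It has dyadic jumps, so $f\notin\A$. Thus $\La$ must be infinite in the supercritical case. \qed

\section{$W^1_p$ and $BV$: Proof of Theorem \ref{T_W}}\label{S_W}

By Poincar\'e's inequality, $\fc^\tau_Q(f)$ is bounded by a constant times $\ell(Q)|Q|^{-1}\int|\nabla f|$, integrated over the interior of $Q+\ell(Q)\tau$. The same holds for $\tau=0$. Together with Jensen's inequality this gives the upper bound for $\|f\|_\La$.

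Conversely, let $K=\|f\|_\La<\infty$. Then $\|\E_0f\|_p\le K$ and $\|\E_{k+1}f-\E_kf\|_p\lc2^{-k}K$, so $\E_kf$ converges in $L_p$. The limit is $f$, because $\inn{\E_kf}g=\inn f{\E_kg}\to\inn fg$ for $g\in C_c^\infty$. Hence $\|f\|_p\lc K$.

The $m$-th term of the sum in \eqref{shift} is at most $(U_{m,1}\fc(f))_Q$, and $\|(U_{m,1}\alpha)_j\|_p\lc\|\alpha_{j+m}\|_p$ for $p\ge1$. So for $j\in\La$
\[
2^j\|\E_jf-\E_jf(\cdot-2^{-j}e_i)\|_p=2^j\|\delta^i_j\|_p\lc K+\sum_{m\ge0}2^{-m}K\lc K.
\]
These difference quotients converge to $\partial_if$ in the sense of distributions. Letting $j\to\infty$ in $\La$, we obtain $\|\partial_if\|_p\lc K$ if $p>1$, and $\|\partial_if\|_{\mathcal M}\lc K$ if $p=1$. \qed

\section{Counterexamples in the critical case}\label{S_crit}

The following proposition gives the necessity of bounded gaps in Theorem \ref{T_frame}. With $\La=\emptyset$ it also gives the negative part of Theorem \ref{T_dyad}(ii).

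\begin{proposition}\label{P_crit}
Assume that \eqref{range} holds, that the parameters are critical, and that $\La$ does not have bounded gaps. Then the inequality $\|f\|_{\A}\lc\|f\|_\La$ fails on $C_c^\infty$.
\end{proposition}

\subsection{\it Approximate eigenvectors}
In this subsection $d=1$. Then $S$ moves the entry at an interval $I$ to the left half $I^-$ of $I$.

\begin{lemma}\label{L_eig}
Let the parameters be critical. For every $K>0$ there is a finitely supported sequence $\omega$, living on intervals in $[0,1)$, with $\|\omega\|>K\|\omega-S\omega\|$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that for every $M\ge1$ there are $N\ge2M$ and a nonzero, nonnegative, finitely supported $\alpha$, living on intervals in $[0,1)$, such that
\begin{equation}\label{bump}
\|\alpha\|+\|S^N\alpha\|\le4\|S^M\alpha\|.
\end{equation}
Let $\xi$ be the sequence equal to $1$ at $[0,1)$ and $0$ elsewhere. Then $\|S^m\xi\|=2^{m(s-1/p)}$. If $s=1/p$, take $\alpha=\xi$ and $N=2M$.

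Otherwise $A=F$, and either $s=1/q$ or $1/q<s<1/p$. Take $\alpha=\xi^{[L]}$, formed with $n=2M+1$. For $m\le2M$ we have $S^m\alpha=(S^m\xi)^{[L]}$, so Lemma \ref{L_rep} gives
\[
\lim_{L\to\infty}L^{-1/q}\|S^m\alpha\|=2^{m(s-1/q)}.
\]
Since $s\ge1/q$, we get $\|\alpha\|\le2\|S^M\alpha\|$ for large $L$. If $s=1/q$, then also $\|S^{2M}\alpha\|\le2\|S^M\alpha\|$ for large $L$. If $s<1/p$, we fix $L$ first. Then $\|S^N\alpha\|\to0$ as $N\to\infty$, because $\alpha$ is finitely supported. This proves \eqref{bump}.

\emph{Step 2.} Let $\varepsilon=M^{-1/2}$, $t_m=e^{-\varepsilon|m-M|}$ and $\omega=\sum_{m=0}^{N-1}t_mS^m\alpha$. Then $\omega\ge S^M\alpha$, and
\[
\omega-S\omega=t_0\alpha+\sum_{m=1}^{N-1}(t_m-t_{m-1})S^m\alpha-t_{N-1}S^N\alpha.
\]
We have $|t_m-t_{m-1}|\lc\varepsilon t_m$ and $t_0+t_{N-1}\lc e^{-\varepsilon M}$. By positivity and \eqref{bump},
\[
\|\omega-S\omega\|\lc\varepsilon\|\omega\|+e^{-\varepsilon M}\|S^M\alpha\|\le(M^{-1/2}+e^{-\sqrt M})\|\omega\|.
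\]
Take $M$ large.
\end{proof}

\subsection{\it Smooth functions with prescribed jumps}

\begin{lemma}\label{L_real}
Assume \eqref{range}. Let $\omega$ be a finitely supported sequence on the dyadic intervals in $[0,1)$, and let $\beta=\omega-S\omega$. There is $f\in C_c^\infty((-1,2)^d)$ with
\[
\|f\|_\dyad\lc\|\beta\|,\qquad\qquad\|\omega\|\lc\|\delta^1(f)\|+\|\beta\|.
\]
The quasi-norms of $\omega$ and $\beta$ are taken in dimension one.
\end{lemma}

\begin{proof}
Let $\theta$ be an odd function on $\R$ that is smooth away from $0$, equals $1$ on $(0,1/4]$, and is supported in $[-1/2,1/2]$. Put
\[
v=\sum_I\beta_I\theta_I=\sum_I\omega_I(\theta_I-\theta_{I^-}).
\]
Each $\theta_I-\theta_{I^-}$ vanishes near $x_I$, so $v\in C_c^\infty((-1,2))$. Choose $\chi\in C_c^\infty((-1,2)^{d-1})$ with $\chi=1$ on $[0,1]^{d-1}$, and let $f(x_1,x')=v(x_1)\chi(x')$. For $d=1$ let $f=v$.

Let $X$ be $[0,1)^{d-1}$ or $[-1,2)^{d-1}$. A sequence $\gamma$ on dyadic intervals lifts to $\cD$ by $\gamma^X_{I\times R'}=\gamma_I$ for $R'\subset X$, and $\gamma^X=0$ elsewhere. The definitions give $\|\gamma^X\|\approx\|\gamma\|$.

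\emph{The first estimate.} With $X=[-1,2)^{d-1}$ we have
\[
f=\sum_R\beta^X_R\,\phi^R,\qquad\phi^{I\times R'}(x)=\theta_I(x_1)\chi(x')\one_{R'}(x').
\]
For $R\in\cD_k$ the function $\phi^R$ is bounded, is supported in $3R$ and has mean zero. In the interior of each cube of $\cD_k$ it satisfies $|\nabla\phi^R|\lc2^k$. Every cube of level $j\ge k$ lies in one cube of $\cD_k$. So, as in the proof of Proposition \ref{P_upper}, the matrices $(\fc_Q(\phi^R))_{Q,R}$ and $(\av_Q\phi^R)_{Q\in\cD_0,R}$ are admissible. Hence $\|f\|_\dyad\lc\|\beta\|$.

\emph{The second estimate.} For $Q'\subset[0,1)^{d-1}$ we have $\delta^1_{I\times Q'}(f)=\delta_I(v)$. Thus $\|\delta(v)\|\lc\|\delta^1(f)\|$, and we can work in dimension one, where \eqref{range} remains true. Let $\pi_{IJ}=1$ if $x_I=x_J$ and $|I|\le|J|$, and $\pi_{IJ}=0$ otherwise. We claim that
\[
w_{IJ}=\delta_I(\theta_J)-2\pi_{IJ}
\]
is admissible. Let $|I|\le|J|$. The function $\theta_J-2\one_{(x_J,\infty)}$ is Lipschitz with constant $O(1/|J|)$, and $\delta_I(\one_{(x_J,\infty)})=\pi_{IJ}$. So $w_{IJ}=O(|I|/|J|)$, and $w_{IJ}=0$ unless $I\subset\kappa J$. Let $|I|>|J|$. Then $w_{IJ}=O(|J|/|I|)$. Since $\int\theta=0$, we have $w_{IJ}=0$ unless the support of $\theta_J$ contains one of the points $x_I$, $x_I\pm|I|$. This proves the claim.

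Finally, $\sum_J\pi_{IJ}\beta_J=\sum_{m\ge0}(S^m\beta)_I=\omega_I$. Lemma \ref{L_adm} now gives $\|\delta(v)-2\omega\|\lc\|\beta\|$.
\end{proof}

\subsection{\it Proof of Proposition \ref{P_crit}}
Suppose that the inequality holds on $C_c^\infty$. Let $f\in C_c^\infty((-1,2)^d)$, $f_n=f(2^n\cdot)$ and $D_n=2^{n(s-d/p)}$. By \eqref{range} the number $\varepsilon=\min\{1-s,\,s+d-d/p\}$ is positive. Dilation by $2^{-n}$ maps $\cD$ onto the cubes of level at least $n$, and multiplies the quasi-norms of sequences by $D_n$. In particular $\|\delta^1(f_n)\|\ge D_n\|\delta^1(f)\|$.

The levels $j\ge n$ contribute $D_n\|\fc(f)\|$ to $\|f_n\|_\dyad$. At a level $j<n$ only $O(1)$ coefficients are nonzero. Haar functions of such a level are constant on the cubes of $\cD_n$, so
\[
\fc_Q(f_n)\le2^{(j-n)d}\sum_{R\in\cD_0}|\av_Rf|\lc2^{(j-n)d}\|f\|_\dyad.
\]
Hence $2^{js}\|\fc_j(f_n)\|_p\lc D_n2^{-\varepsilon(n-j)}\|f\|_\dyad$. The averages over the cubes of $\cD_0$ are estimated in the same way. Thus $\|f_n\|_\dyad\lc D_n\|f\|_\dyad$.

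For the shifted coefficients we allow constants depending on $f$. If $j<n$, then $\fc^\tau_j(f_n)\le C_f2^{(j-n)d}$, with support in $O(1)$ cubes of level $j$. If $j\ge n$, then $\fc^\tau_j(f_n)\le C_f2^{n-j}$, with support of measure $O(2^{-nd})$. In both cases $2^{js}\|\fc^\tau_j(f_n)\|_p\le C_fD_n2^{-\varepsilon|j-n|}$. Together with Proposition \ref{P_upper} we obtain
\[
D_n\|\delta^1(f)\|\lc\|f_n\|_{\A}\lc\|f_n\|_\La\lc D_n\big(\|f\|_\dyad+C_f2^{-\varepsilon\dist(n,\La)}\big).
\]
Since $\dist(n,\La)$ is unbounded (or infinite), it follows that $\|\delta^1(f)\|\lc\|f\|_\dyad$, with a constant independent of $f$. Lemma \ref{L_real} then gives $\|\omega\|\lc\|\omega-S\omega\|$ for all $\omega$ considered there. This contradicts Lemma \ref{L_eig}. \qed

\section{Necessity of the range \eqref{range}}\label{S_range}

Since $\|f\|_\dyad\le\|f\|_\La$, the next proposition completes the proofs of Theorems \ref{T_frame} and \ref{T_dyad}.

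\begin{proposition}
If $\|\fc(f)\|\lc\|f\|_{\A}$ for all $f\in C_c^\infty$, then \eqref{range} holds.
\end{proposition}

\begin{proof}
Let $\eta(x)=\eta_1(x_1)\eta_2(x')$. Here $\eta_1\in C_c^\infty((-\frac12,\frac12))$ has vanishing moments up to order $u$ and $\int_0^\infty\eta_1=1$, while $\eta_2\in C_c^\infty((0,1)^{d-1})$ has integral $1$. Then \eqref{atom} applies to $\eta$.

\emph{Step 1: $s<1$.} For $f\in C_c^\infty$, Taylor's formula gives $2^j\fc_j(f)\ge\frac14|\partial_1f|-C_f2^{-j}$. So $\|\fc(f)\|=\infty$ for $f\ne0$ if $s>1$, or if $s=1$ and $q<\infty$; compare \cite[Proposition 11.1]{GSU23}.

If $s=1$ and $q=\infty$, Fatou's lemma gives $\|\fc(f)\|\ge\frac14\|\partial_1f\|_p$. Let $f=\sum\pm\ell(Q)\eta_Q$, with independent random signs, summed over the $Q\subset[0,1)^d$ of level less than $N$. By \eqref{atom}, $\|f\|_{A^1_{p,\infty}}\lc1$. The function $G=\sum|(\partial_1\eta)_Q|^2$ satisfies $G\lc N$ and $\int_{[0,1)^d}G\gc N$. With $t=\min\{p,2\}$, Khintchine's inequality shows that the expectation of $\int_{[0,1)^d}|\partial_1f|^t$ is at least $c\int_{[0,1)^d}G^{t/2}\gc N^{t/2}$. Hence $\|\partial_1f\|_p\gc N^{1/2}$ for some choice of signs, which is a contradiction.

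\emph{Step 2: $s>\vartheta(p)$, unless $A=F$ and $p=\infty$.} Suppose that $s\le\nu(1/p-1)$ with $\nu\in\{1,d\}$. If $\nu=1$, let $\cW_j$ be the set of $Q\in\cD_j$ in $[0,1)^d$ with $(x_Q)_1=0$. If $\nu=d$, let $\cW_j=\{[0,2^{-j})^d\}$. The unions $W_j$ of these families decrease, and $|W_j|=2^{-j\nu}$. Put
\[
g^k=\sum_{R\in\cW_k}\eta_R,\qquad\text{so that}\qquad\|g^k\|_{\A}\lc2^{k(s-\nu/p)}.
\]
For $Q\in\cW_j$, $R\in\cW_k$ and $j\le k$, the integral $\int\eta_Rh^{e_1}_Q$ equals $|R|$ if $R\subset Q$, and $0$ otherwise. Thus $|Q|^{-1}\inn{g^k}{h^{e_1}_Q}=2^{(j-k)\nu}$, and
\begin{equation}\label{low}
2^{js}\|\fc_j(g^k)\|_{L_p(W_j\setminus W_{j+1})}\gc2^{js+(j-k)\nu-j\nu/p}\ge2^{k(s-\nu/p)},\qquad0\le j\le k.
\end{equation}
So $\|\fc(g^k)\|/\|g^k\|_{\A}$ is at least $ck^{1/q}$ if $A=B$, and at least $ck^{1/p}$ if $A=F$. This is a contradiction, except when $A=B$ and $q=\infty$. In that case take $g=\sum_{k<N}2^{k\nu}g^k$. Then $\|g\|_{B^s_{p,\infty}}\lc1$ by \eqref{atom}, while $\fc_{[0,1)^d}(g)\ge N$.

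\emph{Step 3: the remaining conditions for $A=F$.} If $p\le q$, then $\vartheta(q)\le\vartheta(p)$ and Step 2 suffices (recall that $F^s_{\infty,\infty}=B^s_{\infty,\infty}$). If $q<p$, then $\vartheta(p)\le\vartheta(q)$, and we must rule out $s\le\vartheta(q)$.

Suppose that $s\le\nu(1/q-1)$ with $\nu\in\{1,d\}$. Let $g=g^k$, and let $\alpha$ be the indicator sequence of $\cW_k$. By \eqref{low}, with $q$ in place of $p$,
\[
\sum_{j\le k}\ \sum_{Q\in\cD_j,\,Q\subset[0,1)^d}|Q|\,\ell(Q)^{-sq}\fc_Q(g)^q\gc k\,\|\alpha\|_{b^s_{q,q}}^q.
\]
With $n=k+1$ and independent random signs, let
\[
f=\sum_{l<L}\ \sum_{P\in\cD_{ln},\,P\subset[0,1)^d}\pm\,\ell(P)^sg_P.
\]
By \eqref{atom} and Lemma \ref{L_rep}, $\|f\|_{F^s_{p,q}}\lc L^{1/q}\|\alpha\|_{b^s_{q,q}}$ for large $L$, for all choices of signs.

Each $Q\subset[0,1)^d$ of level less than $Ln$ has a unique representation $Q=x_P+\ell(P)Q_0$, with $P$ as above and $Q_0\subset[0,1)^d$ of level at most $k$. Since $\fc_Q$ is a seminorm, at least one of the two choices of the sign at $P$ gives $\fc_Q(f)\ge\ell(P)^s\fc_{Q_0}(g)$, whatever the other signs are. Taking expectations, we find signs for which
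\[
\|\fc(f)\|^q_{f^s_{p,q}}\ge\sum_{Q\subset[0,1)^d}|Q|\,\ell(Q)^{-sq}\fc_Q(f)^q\gc Lk\,\|\alpha\|^q_{b^s_{q,q}}.
\]
The first inequality is H\"older's inequality on the unit cube if $p<\infty$, and it holds by definition if $p=\infty$. Hence $\|\fc(f)\|\gc k^{1/q}\|f\|_{F^s_{p,q}}$, which is a contradiction for large $k$.
\end{proof}

\end{document}
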